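\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{framework}{Metric Fano Framework}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eG}{\boldsymbol{G}}
\newcommand{\cJ}{\mathbf{J}}
\newcommand{\cv}{\mathsf{v}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Metric Fano Framework for Graph Embeddings in Every Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

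\begin{abstract}
Dunshee and Ellingham arranged seven properties of a cellular graph embedding, among them orientability, bipartiteness and $2$-face-colorability, as the points of a Fano plane, so that those which hold always form a subspace. We replace each property by a nonnegative integer, its \emph{defect}, which measures how far the embedding is from having that property. For every closed surface we determine exactly which vectors of seven defects occur. The defects obey the triangle inequalities on each line of the Fano plane, and the original theorem describes their zero set. Apart from orientability there is no other restriction, except in the sphere and the projective plane, where two further conditions complete the answer. Every allowable vector is attained by a simple graph. The proofs interpret defects as lengths of homology classes in the radial graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

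\subsection{Summary of main results}

Let $\eG$ be a graph cellularly embedded in a closed surface. Dunshee and Ellingham \cite{DE} studied the following properties.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The surface is orientable.
\item The $1$-sided cycles of $\eG$ are exactly its odd cycles.
\item The graph is bipartite.
\item The edges can be directed so that all facial walks are directed.
\item The faces have a proper $2$-coloring.
\item The regions into which $\eG$ and its dual $\eG^*$ together cut the surface have a proper $2$-coloring.
\item The medial graph of $\eG$ is bipartite.
\end{enumerate}
Identify $\{0,1,\dots,7\}$ with $\mZ_2^3$ by binary expansion, and write $\oplus$ for its addition. The triples $\{p,q,p\oplus q\}$ of nonzero elements are the lines of a Fano plane $F$. The Fano Framework of \cite{DE} states that the properties possessed by $\eG$ form a projective subspace of $F$.

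This gives no information about properties that nearly hold. Each property $(p)$ says that the vertices of the \emph{gem} of $\eG$, an edge-colored cubic graph, can be labeled $0$ and $1$ so that the label changes exactly across the edges of certain colors. We define the \emph{defect} $\delta_{\eG}(p)$ to be half the least number of edges at which a labeling breaks this rule. It is an integer, and it is zero exactly when $(p)$ holds. For $p\le 6$ it is also the least number of local operations (splitting a vertex, merging two vertices, or turning over part of a vertex) needed to obtain property $(p)$. It includes familiar parameters: in the projective plane $\delta_{\eG}(1)$ is the representativity, and for a cubic graph $\delta_{\eG}(3)$ is the least number of vertices meeting all odd cycles.

We determine all possible \emph{defect vectors} $\delta_{\eG}$, surface by surface.

\begin{framework}
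Let $\Sigma$ be a closed connected surface, and let $\delta(1),\dots,\delta(7)$ be nonnegative integers. Then $\delta$ is the defect vector of a graph cellularly embedded in $\Sigma$ if and only if the following hold.
\begin{enumerate}[label=\rm(\roman*),itemsep=0pt]
\item $\delta(p\oplus q)\le\delta(p)+\delta(q)$ for all distinct $p,q\in F$.
\item $\delta(1)=0$ if and only if $\Sigma$ is orientable.
\item If $\Sigma$ is the sphere or the projective plane, then
\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item $\delta(6)\delta(7)=0$ implies $\delta(2)\delta(3)=\delta(4)\delta(5)=0$, and
\item $\delta(6)+\delta(7)=\delta(1)$ implies $\delta(2)+\delta(3)=\delta(4)+\delta(5)=\delta(1)$.
\end{enumerate}
\end{enumerate}
When these conditions hold, the graph can be chosen to be simple.
\end{framework}

By (i) the points of defect zero form a subspace, which is the Fano Framework. Metatheorems B and C of \cite{DE} take the following quantitative form.

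\begin{corA}
For distinct $p,q\in F$, the defect $\delta_{\eG}(p\oplus q)$ lies between $|\delta_{\eG}(p)-\delta_{\eG}(q)|$ and $\delta_{\eG}(p)+\delta_{\eG}(q)$. In particular, if one property on a line holds, then the other two have equal defects. The sum of the defects of three noncollinear properties is an upper bound for each of the seven defects.
\end{corA}

When the surface is not specified, nothing can be added to these inequalities.

\begin{corB}
Every nonnegative integer solution of {\rm(i)} is the defect vector of a simple graph in the torus or the Klein bottle.
\end{corB}

Taking $\delta$ to be $0$ on a subspace and $1$ elsewhere, we also recover the classification of Koike, Pellicer, Raggi and Wilson \cite[Section 8]{KPRW}.

\begin{corC}
Let $X$ be a projective subspace of $F$ that contains $1$ if and only if $\Sigma$ is orientable. Then some embedding in $\Sigma$ has exactly the properties in $X$, with precisely three exceptions: $\{1,6,7\}$ in the sphere, and $\{6\}$ and $\{7\}$ in the projective plane.
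\end{corC}

Condition (iii)(b) is a restriction that zero sets cannot detect. For example, the vector $(\delta(1),\dots,\delta(7))=(2,1,1,2,2,1,1)$ and all its positive integer multiples occur in every nonorientable surface except the projective plane.

The necessity of (i) and (ii) is easy once defects have been defined. Most of the work lies in showing that (iii) is the only other obstruction. Section \ref{sec:embeddings} fixes terminology, and Section \ref{sec:defects} introduces defects and proves necessity. Section \ref{sec:cone} describes the solutions of (i). Section \ref{sec:skeletons} reduces sufficiency to finding certain sparse graphs in $\Sigma$, which are built in Section \ref{sec:constructions}. Section \ref{sec:conclusion} lists what remains open.

\subsection{Historical background}

Relations among the seven properties go back at least to Wilson's work on Petrie duals \cite{Wil}, and we use the gems of Lins \cite{Lins}. Koike, Pellicer, Raggi and Wilson \cite{KPRW} studied consistent $2$-colorings of flags. They showed that the kinds of coloring admitted by a map form a group, and found the surfaces on which each group occurs. Dunshee and Ellingham \cite{DE} developed the Fano plane description and its connections with twisted duality and medial graphs. Li, Jin and Yan \cite{LJY} extended the subspace theorem to binary delta-matroids. All of these results concern whether a property holds. Our proof of (i) is the addition argument of \cite{DE,KPRW}, applied to imperfect labelings.

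Several other ingredients have earlier sources. Twice the defect is the frustration index of a signed graph, a notion going back to Harary \cite{Har}. Hadlock \cite{Had} translated the distance of a plane graph from bipartiteness into a problem of pairing up odd faces, and Fiorini, Hardy, Reed and Vetta \cite{FHRV} used the radial graph in a similar way for odd cycle transversals. Theorem \ref{thm:radial} follows this idea. Integer decompositions of metrics were studied by Karzanov \cite{Kar} for graphs and by Marcus and Seb\H{o} \cite{MS} for matroids. Lemma \ref{lem:cone} is a statement of that kind for the Fano matroid; we include its short proof but claim no novelty for it. A correspondence between embedded graphs and norms on homology appears, for the torus and with integer coefficients, in work of Schrijver \cite{Sch}.

\section{Graph Embeddings, Gems, and Homology}\label{sec:embeddings}

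Graphs are finite and may have loops and multiple edges. Surfaces are closed and connected. An embedded graph $\eG$ is cellular and has at least one edge; the auxiliary graphs of Section \ref{sec:skeletons} need not be cellular. See \cite{MT} for background.

\subsection{Radial graphs and gems}

The \emph{radial graph} $R$ of $\eG$ has a \emph{black} vertex at each vertex of $\eG$, a \emph{white} vertex in each face, and an edge for each corner of each face. It is cellularly embedded, with one quadrilateral face $Q_e$ for each edge $e$ of $\eG$. We regard faces as polygons whose sides and corners may be identified in the surface. The black diagonal of $Q_e$ is $e$, and the white diagonal is the dual edge $e^*$. Conversely, a quadrangulation properly colored black and white is the radial graph of the embedded graph formed by its black diagonals.

The \emph{gem} $\cJ$ of $\eG$ has a vertex for each side of each $Q_e$. Two consecutive sides of $Q_e$ are joined by an edge of color $\cv$ if they meet at a black corner, and of color $\cf$ if they meet at a white corner. These four edges form the \emph{e-square} of $e$. Two sides lying on the same edge of $R$ are joined by an edge of color $\ca$. We identify the edges of color $\ca$ with the edges of $R$.

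Define sets of colors $S_p$ by $S_0=\emptyset$ and
\[
\begin{array}{c|ccccccc}
p&1&2&3&4&5&6&7\\ \hline
S_p&\{\cv,\cf,\ca\}&\{\cv,\ca\}&\{\cf\}&\{\cf,\ca\}&\{\cv\}&\{\cv,\cf\}&\{\ca\}
\end{array}
\]
so that $S_{p\oplus q}=S_p\triangle S_q$. A \emph{labeling} is a map $\lambda:V(\cJ)\to\mZ_2$. An edge is \emph{$p$-violated} by $\lambda$ if its color is in $S_p$ and its ends have equal labels, or its color is not in $S_p$ and its ends have different labels.

\begin{theorem}[{\cite[Section 4 and Table 1]{DE}}]\label{thm:DE}
An embedded graph has property $(p)$ if and only if its gem has a labeling with no $p$-violated edge.
\end{theorem}

\subsection{Homology}

All chains have coefficients in $\mZ_2$, and a set of edges of a graph in $\Sigma$ is regarded as a $1$-chain. Two $1$-chains are \emph{homologous}, written $c\sim c'$, if $c+c'$ is a null-homologous cycle in $\Sigma$. The chains themselves need not be cycles, but they must have the same boundary $\partial c=\partial c'$. For a graph $H$ in $\Sigma$, let
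\[
\norm{c}_H=\min\{|c'| : c'\subseteq E(H),\ c'\sim c\}.
\]
The \emph{regions} of $H$ are the components of $\Sigma-H$. The boundary of a region is the set of edges having that region on exactly one side. Two subsets of $E(H)$ are homologous if and only if they differ by a sum of region boundaries.

Let $w$ be a cycle dual to the first Stiefel--Whitney class of $\Sigma$. We use three standard facts about it.
\begin{itemize}[itemsep=0pt]
\item If the faces of a cellular embedding are oriented arbitrarily, the edges across which the orientations disagree form a cycle homologous to $w$. Thus $w\sim0$ if and only if $\Sigma$ is orientable.
\item In the sphere and the projective plane every cycle is homologous to $0$ or $w$.
\item If $\Sigma$ is nonorientable with $g$ crosscaps, there is a simple closed curve $\Omega\sim w$ such that cutting along $\Omega$ gives a connected orientable surface. This has two boundary components if $g$ is even, and one boundary component and $(g-1)/2$ handles if $g$ is odd.
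\end{itemize}

\section{Defects}\label{sec:defects}

\subsection{Definition and first properties}

\begin{definition}
Let $d_{\eG}(p)$ be the least number of $p$-violated edges in a labeling of $\cJ$. The \emph{defect} of property $(p)$ is $\delta_{\eG}(p)=d_{\eG}(p)/2$. A labeling is \emph{$p$-normal} if all its $p$-violated edges have color $\ca$.
\end{definition}

By Theorem \ref{thm:DE}, property $(p)$ holds if and only if $\delta_{\eG}(p)=0$.

\begin{lemma}\label{lem:normal}
The minimum $d_{\eG}(p)$ is attained by a $p$-normal labeling, and it is even.
\end{lemma}

\begin{proof}
An e-square has an even number of edges with colors in $S_p$. So it has exactly two labelings that violate none of its edges, and they are complementary. Suppose $\lambda$ violates an edge of the square. Then it violates at least two. One of the two good labelings differs from $\lambda$ on at most two vertices of the square, and changing to it affects at most two edges of color $\ca$. Hence we can repair each square in turn without increasing the number of violations.

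A $p$-normal labeling has an even number of $1$'s on each e-square. So an even number of edges of color $\ca$ have differently labeled ends. There are $2|E(\eG)|$ edges of color $\ca$, so an even number have equally labeled ends.
\end{proof}

The next result explains what the defect measures; it is not needed for the main theorem. A \emph{switch} deletes two edges of color $\ca$ from a gem and pairs up their four ends differently. In the embedded graph this splits a vertex at two corners, merges two vertices at a corner of each, or turns over the part of a vertex between two corners. Here we allow the resulting embedded graph to be disconnected, which does not affect Theorem \ref{thm:DE} or Lemma \ref{lem:normal}.

\begin{proposition}
For $1\le p\le6$, the least number of switches that turn $\eG$ into an embedded graph with property $(p)$ is $\delta_{\eG}(p)$.
\end{proposition}

\begin{proof}
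A switch changes $d_{\eG}(p)$ by at most $2$. Conversely, take an optimal $p$-normal labeling. If $\ca\notin S_p$, each violated edge has ends labeled $0$ and $1$, and any two violated edges can be repaired by one switch. If $\ca\in S_p$, then since $p\ne7$ each e-square has two vertices with each label. So equally many violated edges are labeled $00$ and $11$, and one switch repairs one of each kind.
\end{proof}

Property (7) requires an even number of edges, so it cannot always be reached by switches.

\subsection{Defects in the radial graph}

Define chains $z_p$, depending linearly on $p\in\mZ_2^3$, by
\[
z_1=w,\qquad z_3=E(\eG^*),\qquad z_5=E(\eG).
\]
Thus $z_2=z_3+w$, $z_4=z_5+w$, $z_6=z_3+z_5$ and $z_7=z_6+w$. Note that $\partial z_3$ consists of white vertices (the odd faces) and $\partial z_5$ of black vertices (the odd vertices).

\begin{theorem}\label{thm:radial}
For every $p$ we have $d_{\eG}(p)=\norm{z_p}_R$.
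\end{theorem}

\begin{proof}
The edges violated by a $p$-normal labeling form a subset of $E(R)$. Complementing the labeling on the e-square of $e$ adds the boundary of $Q_e$ to this subset. So the subsets obtained from all $p$-normal labelings form one full class under $\sim$. The sum of a $p$-normal and a $q$-normal labeling is $(p\oplus q)$-normal, and the violated sets add. By Lemma \ref{lem:normal}, it therefore suffices to identify the classes for $p=3,5,1$.

For $p=3$ the violated set is the sum of all sides labeled $1$. In $Q_e$ these are the two sides at one black corner, and they form a path homologous to $e^*$. So the violated set is homologous to $z_3$. The case $p=5$ is symmetric.

For $p=1$, orient each $Q_e$, and label a side $1$ if the orientation runs along it from black to white. This labeling is $1$-normal. It violates exactly the edges across which the orientations disagree, and these form a cycle homologous to $w$.
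\end{proof}

For example, in the projective plane $d_{\eG}(1)$ is the length of a shortest noncontractible cycle of $R$, so $\delta_{\eG}(1)$ is the representativity. For another example, $3$-normal labelings correspond to directions of the edges of $\eG$, and a corner is violated when it lies between an incoming and an outgoing half-edge. In a cubic graph $\delta_{\eG}(3)$ is therefore the least possible number of vertices that are neither sources nor sinks. This is the least number of vertices whose deletion leaves a bipartite graph.

\subsection{Necessity of the conditions}

\begin{proof}[Proof that $\delta=\delta_{\eG}$ satisfies {\rm(i)--(iii)}]
If $c\sim z_p$ and $c'\sim z_q$, then $c+c'\sim z_{p\oplus q}$. With Theorem \ref{thm:radial} this gives (i). Condition (ii) holds because $z_1=w$.

Let $\Sigma$ be the sphere or the projective plane. The set $\partial z_6=\partial z_7$ is the disjoint union of $\partial z_3$ and $\partial z_5$, since these have different colors. If $\delta(6)\delta(7)=0$, this set is empty. Then $z_3$ and $z_5$ are cycles, so each is homologous to $0$ or $w$. This proves (a). In the sphere, where $w\sim0$, it also proves (b).

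Now let $\Sigma$ be the projective plane, and suppose $\delta(6)+\delta(7)=\delta(1)$. Take smallest sets $c\sim z_6$ and $c'\sim z_7$ in $R$. Since $c+c'\sim w$, we have $|c+c'|\ge d_{\eG}(1)=|c|+|c'|$. So $c$ and $c'$ are disjoint, and $C=c\cup c'$ is a smallest set homologous to $w$. The set $C$ is an edge-disjoint union of simple cycles, one of which is homologous to $w$. By minimality $C$ is a single simple cycle.

The even set $\partial z_3\subseteq\partial c$ lies on $C$, so some $c''\subseteq C$ has $\partial c''=\partial z_3$. Then $c''$ and $C-c''$ are homologous to $z_3$ and $z_2$ in some order. Hence $\delta(2)+\delta(3)\le\delta(1)$, and equality holds by (i). The same argument with $z_5$ gives $\delta(4)+\delta(5)=\delta(1)$.
\end{proof}

\section{Solutions of the Triangle Inequalities}\label{sec:cone}

A \emph{type} is a linear map $\phi:\mZ_2^3\to\mZ_2$. We write it as the string of its values $\phi(3)\phi(5)\phi(1)$. For instance, the type $110$ has $\phi(3)=\phi(5)=1$ and $\phi(1)=0$. Binary strings will always denote types, and never properties.

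We also regard a type as an integer-valued function on $F$ with values $0$ and $1$. The symbol $+$ denotes ordinary addition of functions, and $\oplus$ denotes addition of types modulo $2$. The seven nonzero types add up to the constant function $4$. For a nonzero type $h$, put
\[
u_h=2-h=-\tfrac12h+\tfrac12\sum_{\phi\ne 000,h}\phi .
\]

Each nonzero type has value $1$ at four points, and any two of them share two such points. Their Gram matrix is therefore nonsingular, so every real function $d$ on $F$ has a unique expression $d=\sum_{\phi\neq 000}\mu_\phi\,\phi$. For distinct $p,q\in F$,
\begin{equation}\label{eq:slack}
d(p)+d(q)-d(p\oplus q)=2(\mu_\phi+\mu_\psi),
\end{equation}
where $\phi$ and $\psi$ are the two types with value $1$ at both $p$ and $q$. Every pair of distinct nonzero types occurs in this way. In particular,
\begin{equation}\label{eq:three}
\begin{aligned}
d(6)+d(7)-d(1)&=2(\mu_{100}+\mu_{010}),\\
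d(2)+d(3)-d(1)&=2(\mu_{100}+\mu_{110}),\\
d(4)+d(5)-d(1)&=2(\mu_{010}+\mu_{110}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cone}
Let $d=2\delta$, where $\delta$ is an integer solution of {\rm(i)}. Then
\begin{equation}\label{eq:decomp}
d=t\,u_h+\sum_{\phi\ne000}m_\phi\,\phi
\end{equation}
with nonnegative integers $t$ and $m_\phi$, in one of the following ways.
\begin{enumerate}[label=\rm(\Roman*),itemsep=0pt]
\item All $\mu_\phi$ are nonnegative integers, $t=0$, and $m_\phi=\mu_\phi$.
\item All $2\mu_\phi$ are positive odd integers, $t=1$, and $h$ is any nonzero type we choose. Here $m_h=\mu_h+\frac12$, and $m_\phi=\mu_\phi-\frac12$ for $\phi\ne h$.
\item One coefficient $\mu_h=-t/2$ is negative, $m_h=0$, and $m_\phi=\mu_\phi+\mu_h$ for $\phi\ne h$.
\end{enumerate}
Moreover, the $\oplus$-sum of $t$ copies of $h$ and $m_\phi$ copies of each $\phi$ is $000$.
\end{lemma}

\begin{proof}
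By \eqref{eq:slack}, the sum of any two of the $\mu_\phi$ is a nonnegative integer. Hence the numbers $2\mu_\phi$ are integers of the same parity, and at most one is negative. This gives the three cases, and \eqref{eq:decomp} follows by comparing coefficients. For the last statement, reduce \eqref{eq:decomp} modulo $2$.
\end{proof}

The next lemma will produce the term $tu_h$, together with some of the other terms.

\begin{lemma}\label{lem:minority}
Let $A$ be a set of four distinct types with $\oplus$-sum $h\ne000$. Let $A_1,\dots,A_n$ be $2$-element subsets of $A$, possibly repeated, no two of which are disjoint. Let $\psi_i$ be the $\oplus$-sum of $A_i$. Form a multiset $Z$ from $t$ copies of $A$ together with $A_1,\dots,A_n$. For $p\in F$, let $N_0$ and $N_1$ count the members of $Z$ with values $0$ and $1$ at $p$. Then
\[
\min(N_0,N_1)=t\,u_h(p)+\sum_{i=1}^n\psi_i(p).
\]
\end{lemma}

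\begin{proof}
Four distinct types that agree at $p$ have $\oplus$-sum $000$, so the members of $A$ do not all agree at $p$. Their values therefore split $A$ into classes of sizes $1$ and $3$ if $h(p)=1$, and of sizes $2$ and $2$ if $h(p)=0$. Choose a class of size $u_h(p)$ that is not one of the $A_i$. This is possible because no two $A_i$ are disjoint. Let $\epsilon$ be the value on this class. Then $A_i$ has exactly $\psi_i(p)$ members with value $\epsilon$, so $N_\epsilon$ is the stated number. At most half the members of $A$, and of each $A_i$, have value $\epsilon$, so $N_\epsilon$ is the minimum.
\end{proof}

\section{Skeletons}\label{sec:skeletons}

In this section we show that it is enough to draw a suitable part of the radial graph. The rest can always be filled in.

\begin{definition}
Let $K$ be a graph with at least one edge, embedded in $\Sigma$ but not necessarily connected or cellular. Suppose its vertices are properly colored black and white, and each edge $e$ has a type $\tau_e$. Put $c_p=\{e:\tau_e(p)=1\}$. The \emph{charge} of a vertex is its degree modulo $2$ in $c_3$ if it is black, and in $c_5$ if it is white. We call $K$ a \emph{skeleton} if all charges are $0$ and $c_1\sim w$. We then write $d_K(p)=\norm{c_p}_K$.
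\end{definition}

\begin{observation}\label{obs:regions}
If $K$ has one region, then $d_K=\sum_e\tau_e$. If $K$ has two regions with common boundary $Z$, then
\[
d_K(p)=\sum_{e\notin Z}\tau_e(p)+\min\bigl(|Z\cap c_p|,\,|Z-c_p|\bigr).
\]
\end{observation}

\begin{lemma}\label{lem:shortcut}
Let $H'$ be obtained from a cellularly embedded graph $H$ by adding vertices and edges inside faces. Suppose each path of new edges that runs inside a face between two of its corners is at least as long as the shorter boundary segment between those corners. Then $\norm{c}_{H'}=\norm{c}_H$ for all $c\subseteq E(H)$.
\end{lemma}

\begin{proof}
Let $c'\subseteq E(H')$ be homologous to $c$. Every new vertex has even degree in $c'$. So the new edges of $c'$ in each face decompose into cycles of the polygon and paths between its corners. Delete the cycles and replace each path by the shorter boundary segment. The result is a homologous subset of $E(H)$ of size at most $|c'|$.
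\end{proof}

\begin{theorem}\label{thm:fill}
For every skeleton $K$ in $\Sigma$ there is a simple graph $\eG$, cellularly embedded in $\Sigma$, with $d_{\eG}=d_K$.
\end{theorem}

\begin{proof}
We enlarge $K$ in three steps, none of which changes the norm of any $c_p$.

First add edges between vertices of $K$ to obtain a cellular embedding. Subdivide each new edge into a path of length greater than $|E(K)|$, choosing the parity so that the coloring extends properly. A set homologous to $c_p$ contains all or none of each such path, so a smallest one uses no new edge.

Second, consider a face of length $2l$. Draw $l$ concentric cycles of length $2l$ inside it. Join the boundary to the first cycle, and each cycle to the next, by $2l$ spokes. Join a central vertex to alternate vertices of the innermost cycle. A path between two corners that uses the center has length greater than $l$. Any other path projects along the spokes to a boundary walk that is no longer. So Lemma \ref{lem:shortcut} applies. Doing this in every face gives a properly colored quadrangulation $R_0$, which is the radial graph of some $\eG_0$.

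Third, we correct the chains $z_3$ and $z_5$. Since all charges are $0$, the set $\partial c_5$ consists of black vertices. The graph $\eG_0$ is connected, so some set of its edges has this boundary. It is cellular, so its cycles represent all homology classes of $\Sigma$. Hence $c_5\sim Y$ for some $Y\subseteq E(\eG_0)$. In the same way $c_3\sim X$ for some $X\subseteq E(\eG_0^*)$.

For each edge $e$ of $\eG_0$, choose $i_e\in\{1,2\}$ odd exactly when $e\in Y$, and $j_e\in\{3,4\}$ odd exactly when $e^*\in X$. Replace $e$ by $i_e$ parallel copies inside $Q_e$, and subdivide each copy into $j_e$ edges. The result $\eG$ is simple and cellular, and
\[
E(\eG)\sim\sum_e i_e\,e=Y,\qquad E(\eG^*)\sim\sum_e j_e\,e^*=X .
\]
So $z_p\sim c_p$ for $p=1,3,5$, and hence for all $p$.

The radial graph $R$ of $\eG$ contains $R_0$, and each of its new edges has a new vertex as an end. A path of new edges between corners of $Q_e$ therefore has length at least $2$, and Lemma \ref{lem:shortcut} applies again. By Theorem \ref{thm:radial}, $d_{\eG}(p)=\norm{c_p}_R=\norm{c_p}_K$.
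\end{proof}

\section{Constructions}\label{sec:constructions}

Suppose that $\delta$ and $\Sigma$ satisfy (i)--(iii), and let $d=2\delta$. By Theorem \ref{thm:fill} it remains to find a skeleton $K$ with $d_K=d$. We use the decomposition \eqref{eq:decomp}, and abbreviate
\[
r=m_{100},\qquad s=m_{010},\qquad k=m_{110},\qquad n_{ij}=m_{ij1}\quad(i,j\in\{0,1\}).
\]

The permutations $(2\,3)(6\,7)$, $(4\,5)(6\,7)$ and $(2\,4)(3\,5)$ of $F$ are linear and preserve (i)--(iii). Composing all types with one of them turns a skeleton into a skeleton. For the first two this is because $c_1$ is a cycle, and for the third we also interchange black and white. These \emph{symmetries} act transitively on the four types $ij1$, and the third one interchanges $100$ and $010$.

\subsection{Orientable surfaces}

Here $d(1)=0$, so the four coefficients $\mu_{ij1}$ have sum $0$. Their pairwise sums are nonnegative, so they all vanish. We are thus in case (I) with all $n_{ij}=0$, and $r\equiv s\equiv k\pmod2$ by Lemma \ref{lem:cone}. We describe paths by listing the types of their edges in order, with exponents for repetition.

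If $r,s,k$ are odd, let $K$ be the path $(100)^r(110)^k(010)^s$, starting at a white vertex. If they are even and $r+s>0$, we may assume $r>0$ by symmetry. Let $K$ consist of the path $(100)(110)^k(100)^{r-1}$, starting at a white vertex, and a disjoint path $(010)^s$, starting at a black vertex. If $r=s=k=0$, let $K$ be one edge of type $000$.

Finally, if $r=s=0<k$, then $d(6)=0$ and $d(2)=d(3)=k$. By (iii)(a), $\Sigma$ is not the sphere. Let $K$ be a nonseparating cycle with $k$ edges of type $110$.

In each case all charges are $0$, the set $c_1$ is empty, and there is one region. So $K$ is a skeleton, and $d_K=d$ by Observation \ref{obs:regions}.

\subsection{State graphs}

From now on $\Sigma$ is nonorientable. We use Euler trails to arrange edges so that their charges cancel.

A \emph{state graph} is a loopless multigraph on two black \emph{states} $B_0,B_1$ and two white states $W_0,W_1$. An edge $B_iW_j$ is a \emph{link}, written $[ij]$. The edges $B_0B_1$ and $W_0W_1$ are \emph{diagonals}, written $[B]$ and $[W]$. We give $[B]$ type $100$ and $[W]$ type $010$. A link $[ij]$ has type $ij1$ unless we specify $ij0$.

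We ignore isolated states when calling a state graph connected. Every link meets both kinds of diagonal, so a state graph with a link and a diagonal is connected. If there are $\ell$ links, and the $\oplus$-sum of all the types has first two digits $\xi,\eta$, then
\begin{equation}\label{eq:degrees}
\deg B_1\equiv\xi,\quad \deg B_0\equiv\xi+\ell,\quad \deg W_1\equiv\eta,\quad \deg W_0\equiv\eta+\ell\pmod 2 .
\end{equation}

A trail $T$ in a state graph determines a tree, which we call its \emph{comb}. Start with a path, the \emph{spine}, having one edge for each link of $T$, in order. Each vertex of the spine corresponds to a maximal segment of $T$ without links, and takes the color of the states in that segment. For each diagonal in the segment, attach a pendant edge at this vertex, with a leaf of the other color. All edges keep their types.

\begin{observation}\label{obs:comb}
Suppose $T$ contains a link. The charges at the two ends of the spine are the subscripts of the first and last states of $T$. All other charges in the comb are $0$.
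\end{observation}

Indeed, at a spine vertex a link contributes the subscript of the state where it meets the segment. A diagonal contributes $1$ and changes the subscript. It contributes $0$ at its leaf.

Call an arc \emph{admissible} for a region if its interior lies in the region and does not separate it. The ends of the arc may coincide.

\begin{lemma}\label{lem:one}
Let $\Gamma$ be a connected state graph that has a link, and whose types have $\oplus$-sum $000$. There is a skeleton with one region, consisting of a cycle formed by the links and a pendant edge for each diagonal. If $\Sigma$ is not the projective plane, any two vertices of the cycle, equal or not, are joined by an admissible arc.
\end{lemma}

\begin{proof}
The number of links is even, so by \eqref{eq:degrees} there is a closed Euler trail. Identify the ends of the spine of its comb, and draw the resulting cycle along $\Omega$. This gives a skeleton with one region, by Observation \ref{obs:comb}.

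Suppose $\Sigma$ is not the projective plane. Then the surface cut along $\Omega$ has two boundary components, each containing a copy of every vertex of the cycle, or it has a handle. Use an arc between different boundary components in the first case, and an arc over a handle in the second.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be connected state graphs, each with a link, except that $\Gamma_3$ may be edgeless. Give each link $[ij]$ of $\Gamma_2$ type $ij0$. Suppose that the $\oplus$-sum of all types in the three graphs is $000$, that $\Gamma_1$ and $\Gamma_2$ together have an even number of links, and that one of the following holds.
\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item $\Gamma_1$ has an odd number of links.
\item Both states of one color are non-isolated in some $\Gamma_i$, and at least two of the $\Gamma_i$ have an isolated state of the other color.
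\end{enumerate}
Then there is a skeleton formed from the combs of Euler trails of $\Gamma_1,\Gamma_2,\Gamma_3$, with spines $P_1,P_2,P_3$, that has two regions with common boundary $P_1\cup P_2$. If $\Sigma$ is not the projective plane, each vertex of $P_1$ is joined to each vertex of $P_2$ by an arc admissible for one of the regions.
\end{lemma}

\begin{proof}
Define $\ell_i,\xi_i,\eta_i$ for $\Gamma_i$ as in \eqref{eq:degrees}. The hypotheses give $\ell_1\equiv\ell_2\equiv\ell_3$ and $\sum\xi_i\equiv\sum\eta_i\equiv0\pmod2$.

If the $\ell_i$ are odd, then $\Gamma_i$ has an Euler trail from $B_{\xi_i}$ to $W_{\eta_i}$. If they are even, then (b) holds, say with two non-isolated black states. An isolated white state in $\Gamma_i$ forces $\eta_i=0$. So $\eta_i=0$ for two values of $i$, and hence for all three. Then $\Gamma_i$ has an Euler trail from any non-isolated black state $B_{\sigma_i}$ to $B_{\sigma_i\oplus\xi_i}$. If $\Gamma_3$ is edgeless we use the trivial trail at $B_0$. By (b), one $\sigma_i$ can be chosen freely, and we make $\sum\sigma_i$ even.

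In both cases the three initial states have the same color and an even sum of subscripts, and so do the three final states. Identify the initial vertices of the three spines, and also their final vertices. By Observation \ref{obs:comb} all charges are now $0$.

Draw the cycle $P_1\cup P_3$ along $\Omega$, so that $c_1\sim w$. In the surface cut along $\Omega$, draw $P_2$ close to one of the two boundary copies of $P_1$, cutting off a thin open disk. This is also possible when $P_3$ is a single vertex. Draw the pendant edges outside this disk. There are two regions, the disk and the \emph{outer} region, and their common boundary is $P_1\cup P_2$.

If $\Sigma$ is not the projective plane, the outer region has a handle or two boundary components. In the latter case one component contains all vertices of $P_1$ and the other contains all vertices of $P_2$. Admissible arcs therefore exist as in Lemma \ref{lem:one}.
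\end{proof}

We will sometimes \emph{merge} two vertices of the same color by contracting an admissible arc between them; if they already coincide, we do nothing. Merging distinct vertices adds their charges. It preserves the surface, the relation $c_1\sim w$, the number of regions and their boundaries.

\subsection{Nonorientable surfaces}

\subsubsection{Case (I)}

Let $\Gamma$ have $n_{ij}$ links $[ij]$ for each $i,j$, together with $r$ diagonals $[B]$ and $s$ diagonals $[W]$. It has a link, since $d(1)>0$. By Lemma \ref{lem:cone}, the $\oplus$-sum of its types is $000$ if $k$ is even and $110$ if $k$ is odd. Let $D$ be a new diagonal, which is $[B]$ if $k$ is even and $[W]$ if $k$ is odd.

Suppose first that $r+s>0$. By symmetry we may assume $r>0$. Replace one $[B]$ by $D$. The state graph is connected and now has sum $000$, so Lemma \ref{lem:one} applies. Replace the pendant edge belonging to $D$ by a pendant path $(110)^k(100)$, listed from its root. The root is black for even $k$ and white for odd $k$. So the last edge runs from a black vertex to a white leaf, and all charges remain $0$.

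If $r=s=k=0$ and $\Gamma$ is connected, apply Lemma \ref{lem:one} to $\Gamma$.

In the remaining situation $r=s=0$, and either $k>0$ or $\Gamma$ is disconnected. We claim that $\Sigma$ is not the projective plane. If $k>0$, then by \eqref{eq:three} the implication in (iii)(b) fails. If $k=0$, the links that occur are exactly $[00]$ and $[11]$, or exactly $[01]$ and $[10]$. Then $d(6)d(7)=0$ while $d(2)d(3)>0$, so the implication in (iii)(a) fails. This proves the claim.

Add a diagonal $[B]$ and the diagonal $D$ to $\Gamma$, and apply Lemma \ref{lem:one}. Delete the two pendant edges belonging to the added diagonals, with their leaves, and let $v,v'$ be their roots. These have the same color exactly when $k$ is even. If $k=0$, merge $v$ and $v'$. If $k>0$, join them by an admissible arc subdivided into $k$ edges of type $110$. Either operation restores all charges to $0$.

In every situation we have a skeleton with one region and $m_\phi$ edges of each type $\phi$. So $d_K=d$.

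\subsubsection{Cases (II) and (III)}

In each case below we specify a set $A$ of four types with $\oplus$-sum $h$, a list of pairwise intersecting pairs from $A$, and state graphs $\Gamma_1,\Gamma_2,\Gamma_3$. Exponents denote multiplicities, and links of $\Gamma_2$ have types $ij0$. The following two facts can be read off from the lists.
\begin{itemize}[itemsep=0pt]
\item The types of the links of $\Gamma_1$ and $\Gamma_2$ are $t$ copies of $A$ together with the listed pairs.
\item The $\oplus$-sums of the listed pairs, the types of the links of $\Gamma_3$, and the types of all diagonals together comprise $m_\phi$ copies of each $\phi$.
\end{itemize}
It follows that $\Gamma_1$ and $\Gamma_2$ together have an even number of links, and by Lemma \ref{lem:cone} that the $\oplus$-sum of all types is $000$. Once the other hypotheses of Lemma \ref{lem:three} are checked, we get a skeleton $K$. Observation \ref{obs:regions} and Lemma \ref{lem:minority} then give $d_K=tu_h+\sum m_\phi\phi=d$.

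\medskip\noindent\textbf{Case (II).}
By symmetry assume that $\mu_{101}$ is the largest of the four $\mu_{ij1}$, and choose $h=001$. Take $A=\{001,010,110,100\}$, the pairs $\{010,100\}^k$, and
\begin{align*}
\Gamma_1&=[00],\\
\Gamma_2&=[01]^{1+k}\,[11]\,[10]^{1+k},\\
\Gamma_3&=[00]^{n_{00}}\,[01]^{n_{01}}\,[10]^{n_{10}}\,[11]^{n_{11}}\,[B]^r\,[W]^s.
\end{align*}
We have $n_{00}\ge1$, and either $n_{10}\ge1$ or $n_{01}=n_{10}=n_{11}=0$. So $\Gamma_3$ is connected, as are $\Gamma_1$ and $\Gamma_2$. Lemma \ref{lem:three}(a) applies.

\medskip
In case (III) we have $t\ge1$ and $m_h=0$. By symmetry we may assume that $h$ is $001$, $110$ or $100$.

\medskip\noindent\textbf{Case (III) with $h=001$.}
Here $n_{00}=0$. Take $A=\{001,010,110,100\}$, the pairs $\{001,010\}^{n_{01}}$, $\{001,100\}^{n_{10}}$, $\{010,100\}^k$, and
\begin{align*}
\Gamma_1&=[00]^{t+n_{01}+n_{10}},\\
\Gamma_2&=[01]^{t+n_{01}+k}\,[11]^t\,[10]^{t+n_{10}+k}\,[B]^r\,[W]^s,\\
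\Gamma_3&=[11]^{n_{11}}.
\end{align*}
These are connected. Both black states are non-isolated in $\Gamma_2$, while $W_1$ is isolated in $\Gamma_1$ and $W_0$ in $\Gamma_3$. Lemma \ref{lem:three}(b) applies.

\medskip\noindent\textbf{Case (III) with $h=110$.}
Here $k=0$. Take $A=\{001,101,000,010\}$, the pairs $\{001,000\}^{n_{00}}$, $\{101,000\}^{n_{10}}$, and
\begin{align*}
\Gamma_1&=[00]^{t+n_{00}}\,[10]^{t+n_{10}}\,[B]^r,\\
\Gamma_2&=[00]^{t+n_{00}+n_{10}}\,[01]^t\,[W]^s,\\
\Gamma_3&=[01]^{n_{01}}\,[11]^{n_{11}}.
\end{align*}
These are connected. Both black states are non-isolated in $\Gamma_1$, while $W_1$ is isolated in $\Gamma_1$ and $W_0$ in $\Gamma_3$. Lemma \ref{lem:three}(b) applies.

\medskip\noindent\textbf{Case (III) with $h=100$.}
Here $r=0$. Take $A=\{001,011,000,110\}$, the pairs $\{001,000\}^{n_{00}}$, $\{011,000\}^{n_{01}}$, $\{110,000\}^k$, and
\begin{align*}
\Gamma_1&=[00]^{t+n_{00}}\,[01]^{t+n_{01}},\\
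\Gamma_2&=[00]^{t+n_{00}+n_{01}+k}\,[11]^{t+k}\,[W]^s,\\
\Gamma_3&=[10]^{n_{10}}\,[11]^{n_{11}}.
\end{align*}
Both white states are non-isolated in $\Gamma_1$, while $B_1$ is isolated in $\Gamma_1$ and $B_0$ in $\Gamma_3$. If $s\ge1$, all three graphs are connected and Lemma \ref{lem:three}(b) applies.

If $s=0$, then $\mu_{100}+\mu_{010}=0$ and $\mu_{010}+\mu_{110}=t+k>0$. By \eqref{eq:three} and (iii)(b), $\Sigma$ is not the projective plane. Add one diagonal $[W]$ to each of $\Gamma_1$ and $\Gamma_2$. This makes $\Gamma_2$ connected and preserves the other hypotheses, so Lemma \ref{lem:three}(b) applies. Delete the two added pendant edges with their leaves. Their roots are white vertices on $P_1$ and $P_2$, and merging them restores all charges to $0$. The result is a skeleton with exactly the edges listed above, and with two regions whose common boundary is $P_1\cup P_2$. So again $d_K=d$.

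\medskip
This completes the proof of the Metric Fano Framework.\qed

\section{Conclusion}\label{sec:conclusion}

We leave two related problems open.

The first concerns hypermaps, an extension suggested in \cite{DE}. The definition of $d_{\eG}(p)$ makes sense for every properly $3$-edge-colored cubic graph, and adding labelings still proves the triangle inequalities. Embedded graphs are special hypermaps, so by Corollary B every homogeneous linear inequality valid for all hypermaps follows from the triangle inequalities. However, Lemma \ref{lem:normal} uses the e-squares, and for hypermaps the least number of violated edges can be odd. We have not determined which vectors with odd entries occur.

The second concerns several properties at once. For a subspace $X$ of $F$, one can ask how many edges must be deleted from the gem so that, for every $p\in X$, what remains has a labeling with no $p$-violated edge. Our theorem describes the possible values on the seven points. It would be interesting to describe them jointly with the values on the seven lines and on the whole plane.

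\end{document}
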